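# Which limits of presentable $n$-categories exist?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stefanich conjectured that the category $n\mathrm{Pr}$ of presentable $(\infty,n)$-categories has small limits. Aoki disproved this for $n=2$. We disprove it for every $n\ge2$, and we determine exactly the small categories $I$ for which $n\mathrm{Pr}$ has all $I$-indexed limits. Over every nonzero base, some fibers, limits of towers and internal Homs fail to exist. For every $n\ge 3$ we construct a stable presentably symmetric monoidal $n$-category whose $\mathrm{End}(\mathbf 1)$ is not presentable.

## 1. Introduction

"Category" means $(\infty,1)$-category, and "anima" means $\infty$-groupoid.

Stefanich defined $n\mathrm{Pr}$ and conjectured that it has small limits [S, Conjecture 5.5.1]. He also asked whether the Hom objects of a presentable $n$-category are presentable [S, Remark 1.1.3]. To my knowledge, the best previous results are these.

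- The conjecture holds for $n\le1$ [HTT, 5.5.3.13]. For every $n$, small diagrams in $n\mathrm{Pr}$ whose transition morphisms have left adjoints have limits [S, §1.3].
- Aoki found a pullback that does not exist in $2\mathrm{Pr}$ [A, §4.4].
- Aoki found a stable presentably symmetric monoidal $n$-category with nonpresentable $\mathrm{End}(\mathbf 1)$ for $n=3$ or $n=4$, without determining which [A, §4.5]. He showed that this cannot happen for $n\le2$.

A *cone on the identity* of a category $I$ is an object $j$ with a natural transformation $\mathrm{const}_j\to\mathrm{id}_I$. Let $|I|$ be the anima obtained by inverting all morphisms of $I$. Call $I$ **tame** if every fiber of $I\to|I|$ has a cone on its identity.

**Theorem A.** *Let $n\ge2$ and let $I$ be a small category. The following are equivalent.*

1. *$n\mathrm{Pr}$ has all $I$-indexed limits.*
2. *The category $n\mathrm{Pr}_{\mathrm{st}}$ of stable presentable $n$-categories has all $I$-indexed limits.*
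3. *$I$ is tame.*

Anima and categories with an initial object are tame. The shapes of pullbacks, equalizers and totalizations are not. A cofiltered poset is tame only if it has a least element. In particular, **Stefanich's conjecture holds if and only if $n\le1$.**

No change of base restores completeness.

**Theorem B.** *Let $n\ge2$ and let $A$ be a nonzero associative algebra in $n\mathrm{Pr}$.*

(a) *Some morphism in $\mathrm{LMod}_A(n\mathrm{Pr})$ has no fiber.*

(b) *Let $I$ be a small weakly contractible category in which no object maps to all objects, for example $\omega^{\mathrm{op}}$. Then some $I$-indexed diagram in $\mathrm{LMod}_A(n\mathrm{Pr})$ has no limit.*

(c) *If $A$ is commutative, the symmetric monoidal category $\mathrm{Mod}_A(n\mathrm{Pr})$ is not closed. In particular, $n\mathrm{Pr}$ is not closed.*

**Theorem C.** *For every $n\ge3$ there is a stable presentably symmetric monoidal $n$-category whose $\mathrm{End}(\mathbf 1)$ does not exist in $(n-1)\mathrm{Pr}$.*

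By the positive results above, the range of $n$ in each theorem is optimal.

The idea of obstructing presentability by unbounded ordinal complexity is Aoki's. Our examples and our way of bounding complexity differ from his, and we do not use his counterexample. The diagram in §5 was suggested by Bergman's presentation of kernels as inverse limits [B]. Sections 2–4 already disprove the conjecture for all $n\geq2$. Sections 5–7 give the classification.

## 2. Preliminaries

As in [S], we enlarge the universe. Let $\kappa$ be the inaccessible cardinal for which "small" means $\kappa$-small. Sets, limits and colimits belong to the larger universe unless they are called small. **Compact** means $\kappa$-compact, and $\mathcal C^c\subset\mathcal C$ denotes the compact objects.

Let $\mathcal V_0=\mathcal S$ be the category of anima. Let $\mathcal V_1$ be the category of $\kappa$-compactly generated categories and functors preserving colimits and compact objects. Put $\mathcal V_n=\mathrm{Mod}_{\mathcal V_{n-1}}(\mathcal V_1)$. We use the following known facts.

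**(F1)** The assignment $\mathcal C\mapsto\mathcal C^c$ identifies $\mathcal V_1$ with the category of large categories with small colimits. As a functor to categories, it is conservative and preserves $\kappa$-filtered colimits. Each $\mathcal V_n$ is a commutative algebra in $\mathcal V_1$ [A, §2.1].

**(F2)** Colimits in $\mathcal V_n$ are computed as limits of categories along right adjoints [HTT, §§5.5.3, 5.5.7]. Small limits in $\mathcal V_n$ are computed on underlying categories [A, §3.1].

Under (F1), Stefanich's definition reads
$$n\mathrm{Pr}=\mathcal V_n^c .$$
It agrees with Aoki's definition [A, §2.3]. Since $\mathcal V_n=\mathrm{Ind}_\kappa(n\mathrm{Pr})$, *a small limit or Hom object exists in $n\mathrm{Pr}$ if and only if the one formed in $\mathcal V_n$ is compact.*

Let $n\ge2$. Every $\mathcal C\in\mathcal V_n$ is a $\mathcal V_1$-module through the free module functor $\mathcal V_1\to\mathcal V_{n-1}$. Write $\odot$ for this action and $\hom(X,Y)\in\mathcal V_1$ for its Hom objects. For a small set $S$, put $D_S=\mathrm{Fun}(S,\mathcal S)$.

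**Lemma 2.1.** *Let $n\geq 2$ and $\mathcal C\in\mathcal V_n$.*

(a) *$\mathcal C$ is pointed. A map $X\to Y$ is null exactly when it is an initial object of $\hom(X,Y)$. The null component of $\mathrm{Map}(X,Y)$ is contractible.*

(b) *There are equivalences*
$$\hom(X,D_S\odot G)\simeq\hom(X,G)^S,\qquad \hom(D_S\odot G,Y)\simeq\hom(G,Y)^S .$$
*A morphism $D_S\to D_{S'}$ acts on the first by its matrix and on the second by the transposed matrix. The canonical map $\coprod_SG\to\prod_SG$ is an equivalence.*

*Proof.* (a) A module over the pointed category $\mathcal V_1$ is pointed [HA, 4.8.2.11]. We have $\mathrm{Map}(X,Y)=(\hom(X,Y)^c)^\simeq$. The null map is the image of the colimit-preserving functor $*=\hom(X,0)\to\hom(X,Y)$, so it is initial. Initial objects form a contractible anima.

(b) The object $D_S$ is the coproduct of $S$ copies of the unit of $\mathcal V_1$. It is self-dual in $\mathcal V_1$, because its usual evaluation and coevaluation preserve compact objects when $S$ is small. This gives the formulas. They exhibit $D_S\odot G$ as both product and coproduct. ∎

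Thus $0\to Y$ is a monomorphism, and so is every map $\mathrm{fib}(f)\to X$ for $f\colon X\to Y$. Being null is a property of a map, and it can be checked pointwise in functor categories.

**Lemma 2.2.** *For $n\ge2$, every $\mathcal C\in n\mathrm{Pr}$ is generated under colimits by one compact object.*

*Proof.* The compact object $P=\mathrm{Fun}([1]^{\mathrm{op}},\mathcal V_{n-2})$ of $\mathcal V_{n-1}$ corepresents the conservative functor $\mathcal D\mapsto\mathrm{Fun}([1],\mathcal D^c)^\simeq$. Hence it generates $\mathcal V_{n-1}$ under colimits.

For a small set $\Sigma$ of compact objects of $\mathcal C$, let $\mathcal C_\Sigma$ be the closure of $\{P\otimes c:c\in\Sigma\}$ under colimits. It is a $\mathcal V_{n-1}$-submodule containing $\Sigma$. By (F1), $\mathcal C$ is the $\kappa$-filtered colimit of the $\mathcal C_\Sigma$ in $\mathcal V_n$. By compactness, its identity factors through some $\mathcal C_\Sigma$. Since $\mathcal C$ is pointed, $\coprod_{c\in\Sigma}P\otimes c$ is then a generator. ∎

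**2.3. Building diagrams in $n\mathrm{Pr}$.** Passing to right adjoints identifies $(1\mathrm{Pr})^{\mathrm{op}}$ with a category $\mathrm{Th}$ whose morphisms are the functors preserving limits and $\kappa$-filtered colimits. It contains the category $\mathcal S_*$ of pointed anima. It is closed under small limits of categories and under $\mathrm{Fun}(J,-)$ for small $J$.

Let $\mathcal N\in n\mathrm{Pr}$ with $n\geq2$. The operation
$$\mathcal T\mapsto\mathcal T\otimes\mathcal N=\mathrm{Fun}^R(\mathcal N^{\mathrm{op}},\mathcal T)$$
of [HA, 4.8.1.17] commutes with both constructions and sends $\mathcal S_*$ to $\mathcal N$.

Suppose a diagram of categories is built from $\mathcal N$ by functor categories and pullbacks, with functors given by restrictions, projections and small pointwise limits. The same recipe applied to $\mathcal S_*$ gives a diagram in $\mathrm{Th}$. Hence the diagram of left adjoints is $\mathcal T_\bullet\otimes\mathcal N$ for a diagram $\mathcal T_\bullet$ in $1\mathrm{Pr}$. In particular it lies in $n\mathrm{Pr}$. If $\mathcal N$ is an algebra, it lies in $\mathrm{LMod}_{\mathcal N}(n\mathrm{Pr})$.

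**Lemma 2.4.** *Let $n\geq1$ and $\mathcal C\in\mathrm{CAlg}(n\mathrm{Pr})$. If $D\in\mathrm{CAlg}(\mathcal C)$ has compact underlying object, then $\mathrm{Mod}_D(\mathcal C)\in\mathrm{CAlg}(n\mathrm{Pr})$.*

*Proof.* It is a commutative algebra in $\mathcal V_n$ [A, §2.1], and it is self-dual as a presentable $\mathcal C$-module [HA, §4.8.4]. The evaluation sends $(D\otimes c,D\otimes c')$ to $D\otimes c\otimes c'$, so it preserves compact objects. The coevaluation selects the bimodule $D$. This is compact, because its bar resolution is a small colimit of free bimodules on compact objects.

So $\mathrm{Mod}_D(\mathcal C)$ is dualizable, and therefore compact, in $\mathrm{Mod}_{\mathcal C}(\mathcal V_1)$. The compact $\mathcal C$-modules are generated under small colimits by the $\mathcal T\otimes\mathcal C$ with $\mathcal T\in1\mathrm{Pr}$. These lie in $n\mathrm{Pr}$. ∎

For $k$ a prime field or the sphere spectrum $\mathbb S$, put
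$$\mathcal V_{0,k}=\mathrm{Mod}_k,\qquad \mathcal V_{m,k}=\mathrm{Mod}_{\mathcal V_{m-1,k}}(\mathcal V_m).$$
By Lemma 2.4 and induction, $\mathcal V_{n-1,k}$ is a nonzero commutative algebra in $n\mathrm{Pr}$. The category $n\mathrm{Pr}_{\mathrm{st}}$ consists of the $\mathcal V_{n-1,\mathbb S}$-modules in $n\mathrm{Pr}$.

## 3. A boundedness lemma

Let $\mathcal A\in\mathcal V_n$ with $n\ge2$. A **ladder** in $\mathcal A$ is a family of functors
$$E^\lambda\colon\kappa\to\mathcal A,\qquad\alpha\mapsto E^\lambda_\alpha ,$$
indexed by the ordinals $\lambda<\kappa$, such that $E^\lambda_0\to E^\lambda_\alpha$ is not null when $\alpha<\lambda$. A **tail** is an object
$$Q=\operatorname*{colim}_{\alpha<\kappa}\ \prod_\nu E_\alpha^{\lambda_\nu},$$
where $(\lambda_\nu)$ is any family, not necessarily small. An object is **negligible** if all its maps to tails are null.

**Lemma 3.1.**

(a) *Let $y\to w$ be a map with $y$ compact and $w$ negligible. There is $\alpha<\kappa$ such that $y\to w\to E_0^\lambda\to E_\alpha^\lambda$ is null for every $\lambda$ and every map $w\to E^\lambda_0$.*

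(b) *Let $\mathcal L\in\mathcal V_n$, and let $\Phi\colon\mathcal L\to\mathcal A$ preserve colimits and compact objects. Suppose all values of $\Phi$ are negligible, and every $E_0^\lambda$ is a retract of a value of $\Phi$. Then $\mathcal L\notin n\mathrm{Pr}$.*

*Proof.* (a) Let $\nu$ range over all pairs consisting of an ordinal $\lambda_\nu<\kappa$ and a homotopy class $w\to E_0^{\lambda_\nu}$. The composite $y\to w\to\prod_\nu E_0^{\lambda_\nu}\to Q$ is null. Since $y$ is compact, it becomes null at some stage $\alpha$.

(b) Otherwise Lemma 2.2 gives a compact generator $\ell$ of $\mathcal L$. Choose $\alpha$ as in (a) for $y=w=\Phi\ell$, and take $\lambda>\alpha$. Put $F=\mathrm{fib}(E^\lambda_0\to E^\lambda_\alpha)$.

The objects $z$ for which $\mathrm{Map}(z,F)\to\mathrm{Map}(z,E_0^\lambda)$ is an equivalence are closed under colimits and retracts. They include $\Phi\ell$, hence all values of $\Phi$, hence $E_0^\lambda$. So $E^\lambda_0\to E^\lambda_\alpha$ is null, a contradiction. ∎

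## 4. Fibers and Hom objects

Fix $n\ge2$, a nonzero $\mathcal N\in n\mathrm{Pr}$ and a nonzero object $G\in\mathcal N$.

Let $\mathcal A=\mathrm{Fun}(B\mathbb N,\mathcal N)$ be the category of objects with an endomorphism $T$. Let $\mathcal B\subset\mathcal A$ be the full subcategory where $\mathrm{fib}(T)=0$. By 2.3, the left adjoint $q\colon\mathcal A\to\mathcal B$ of the inclusion is a morphism of $n\mathrm{Pr}$.

Regard the interval of ordinals $[\alpha,\lambda)$ as a set, empty if $\alpha\geq\lambda$. Define an endomorphism of $D_{[\alpha,\lambda)}$ by
$$(Ty)_\beta=\coprod_{\gamma>\beta}y_\gamma .$$
The restriction functors $D_{[0,\lambda)}\to D_{[\alpha,\lambda)}$ are localizations to which $T$ descends. So the objects
$$E^\lambda_\alpha=(D_{[\alpha,\lambda)}\odot G,\ T)$$
form a functor of $\alpha$. They form a ladder, since the underlying transition maps are split epimorphisms.

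**Lemma 4.1.** *We have $qE_0^\lambda=0$, and every tail lies in $\mathcal B$.*

*Proof.* Let $\varphi\colon E_0^\lambda\to Y$ be a map with $Y\in\mathcal B$. Its components $\varphi_\gamma\colon G\to Y$ satisfy $T\varphi_\gamma\simeq\coprod_{\beta<\gamma}\varphi_\beta$ in $\hom(G,Y)$. If all $\varphi_\beta$ with $\beta<\gamma$ are null, then $\varphi_\gamma$ factors through $\mathrm{fib}(T)=0$. By induction, $\varphi$ is null. Hence $qE_0^\lambda=0$.

Next let $\alpha<\lambda$, and let $y\colon X\to E^\lambda_\alpha$ be a map in $\mathcal N$ with $Ty$ null. Then $\coprod_{\gamma>\alpha}y_\gamma$ is initial in $\hom(X,G)$. Each summand is then initial, because the factors of a contractible product of anima are contractible. So $y$ becomes null in $E^\lambda_{\alpha+1}$. Thus, for all $\alpha$ and $\lambda$, the map
$$\mathrm{fib}(T|E^\lambda_\alpha)\to\mathrm{fib}(T|E^\lambda_{\alpha+1})$$
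is null. Fibers commute with products and $\kappa$-filtered colimits, so $\mathrm{fib}(T|Q)=0$ for every tail $Q$. ∎

**Proposition 4.2.** *The morphism $q$ has no fiber in $n\mathrm{Pr}$.*

*Proof.* Its fiber in $\mathcal V_n$ is $\{w\in\mathcal A:qw=0\}$. By Lemma 4.1, this consists of negligible objects and contains every $E_0^\lambda$. Apply Lemma 3.1(b) to the inclusion. ∎

**Proposition 4.3.** *There is $M\in n\mathrm{Pr}$ whose internal Hom to $\mathcal B$ does not exist in $n\mathrm{Pr}$.*

*Proof.* The cofiber of the universal arrow in $\mathrm{Fun}([1]^{\mathrm{op}},\mathcal V_{n-1})$ is classified by a morphism $\mathcal V_{n-1}\to\mathrm{Fun}([1]^{\mathrm{op}},\mathcal V_{n-1})$ in $n\mathrm{Pr}$. Let $M$ be the cofiber of this morphism. The internal Hom from $M$ to $\mathcal B$ in $\mathcal V_n$ is
$$\mathcal D=\mathrm{fib}\big(\mathrm{cofib}\colon\mathrm{Fun}([1],\mathcal B)\to\mathcal B\big).$$

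Form $\hat E^\lambda$ from $E^\lambda_0$ by adding an index $-1$, with $(Ty)_{-1}=\coprod_{\gamma\ge-1}y_\gamma$. The summand argument above shows that $\hat E^\lambda\in\mathcal B$. Its subobjects $K_\alpha^\lambda=\mathrm{fib}(\hat E^\lambda\to E_\alpha^\lambda)$ therefore lie in $\mathcal B$ too. The cofiber of $d^\lambda=(K_0^\lambda\to\hat E^\lambda)$ in $\mathcal A$ is $E_0^\lambda$. So $d^\lambda\in\mathcal D$.

Suppose that $\mathcal D$ has a compact generator $d=(Y'\to Y)$. Then $Y$ is compact in $\mathcal B$. Write $Y$ as a $\kappa$-filtered colimit of compact objects of $\mathcal A$ and apply $q$. This gives a map $y\to Y$, with $y$ compact in $\mathcal A$, such that $qy\to Y$ has a section.

The cofiber $w$ of $d$ in $\mathcal A$ satisfies $qw=0$, so it is negligible. Choose $\alpha$ for $y\to w$ by Lemma 3.1(a), and take $\lambda>\alpha$.

Any map $d\to d^\lambda$ induces a map $w\to E_0^\lambda$. Hence $y\to\hat E^\lambda$ factors through $K^\lambda_\alpha$. Since $K^\lambda_\alpha\in\mathcal B$, so does $qy\to\hat E^\lambda$, and therefore so does $Y\to\hat E^\lambda$. Thus every map $d\to d^\lambda$ factors through the subobject $(K^\lambda_0\to K^\lambda_\alpha)$ of $d^\lambda$ in $\mathrm{Fun}([1],\mathcal B)$.

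This property of $d$ is stable under colimits, so it holds for $d^\lambda$ itself. Then $\hat E^\lambda\to E^\lambda_\alpha$ is null, which is false. By Lemma 2.2, $\mathcal D\notin n\mathrm{Pr}$. ∎

**Proof of Theorem B(a) and (c).** Take $\mathcal N=A$. Then $q$ is $A$-linear by 2.3. The forgetful functor to $n\mathrm{Pr}$ is a right adjoint, so Proposition 4.2 gives (a). An $A$-linear internal Hom from $A\otimes M$ to $\mathcal B$ would forget to an internal Hom from $M$ to $\mathcal B$. So Proposition 4.3 gives (c). ∎

**Proof of Theorem C.** Put $m=n-1\ge2$ and $A=\mathcal V_{m-1,\mathbb S}$. Let $q\colon\mathcal A\to\mathcal B$ be the morphism of $\mathrm{Mod}_A(m\mathrm{Pr})$ constructed above. Apply the free commutative $A$-algebra functor to the cospan $\mathcal A\to\mathcal B\leftarrow0$. This gives a commutative algebra $D$ in $\mathrm{Fun}(\Lambda^2_2,\mathcal V_m)$, for the pointwise tensor product.

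The values of $D$ are small colimits of tensor powers of compact objects, so its underlying object is compact. By Lemma 2.4,
$$\mathcal C=\mathrm{Mod}_D\big(\mathrm{Fun}(\Lambda^2_2,\mathcal V_m)\big)$$
lies in $\mathrm{CAlg}(n\mathrm{Pr})$. It is an algebra over $\mathrm{Mod}_A(\mathcal V_m)=\mathcal V_{m,\mathbb S}$, so it is stable.

For $v\in\mathcal V_m$ we have $\mathrm{Map}_{\mathcal C}(v\otimes\mathbf 1,\mathbf 1)=\mathrm{Map}(v,\lim D)$. Hence $\mathrm{End}(\mathbf 1)=\lim D$ in $\mathcal V_m$. By pointedness, $X$ is naturally a retract of $\coprod_r\mathrm{Sym}^r_AX$. So $\mathrm{fib}(q)$ is a retract of $\lim D$, which is therefore not compact. ∎

## 5. A counterexample of prescribed shape

Let $I$ be small and weakly contractible, and let $\mathcal C$ be pointed and cocomplete. For $j\in I$, form the limit
$$\lim_{i\in I}\mathrm{Fun}(\mathrm{Map}(j,i),\mathcal C)$$
along left Kan extensions. The **total** of an object $(x_i)$ is $\operatorname{colim}x_i\in\mathcal C$, which is independent of $i$. Call $I$ **$\mathcal C$-null** if all totals vanish, for all $j$.

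**Proposition 5.1.** *Let $n\geq2$ and let $\mathcal N\in n\mathrm{Pr}$ be nonzero. Suppose $I$ is $(\mathcal T\otimes\mathcal N)$-null for all $\mathcal T\in1\mathrm{Pr}$. Then there is a diagram $\mathcal T_\bullet\colon I\to1\mathrm{Pr}$ such that $\mathcal T_\bullet\otimes\mathcal N$ has no limit in $n\mathrm{Pr}$.*

This implies Theorem B(b). In that situation, for each $j$ some $\mathrm{Map}(j,i)$ is empty, so all totals vanish.

We use a form of the classical rolling rule for fixed points.

**Lemma 5.2.** *Suppose given a cartesian square of anima*
$$\begin{array}{ccc}X'&\xrightarrow{\ b'\ }&Y'\\ {\scriptstyle r}\downarrow&&\downarrow{\scriptstyle r'}\\ X&\xrightarrow{\ b\ }&Y\end{array}$$
*and a map $g\colon X\to Y'$. Then the induced map of equalizers $\mathrm{Eq}(gr,b')\to\mathrm{Eq}(r'g,b)$ is an equivalence.*

*Proof.* The fiber of the source over $x\in X$ is the fiber of $X'\to X\times Y'$ over $(x,gx)$. Since the square is cartesian, this is the anima of paths $bx\simeq r'gx$. That is the fiber of the target over $x$. ∎

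*Proof of Proposition 5.1.* Fix a nonzero $G\in\mathcal N$. We construct the data needed for Lemma 3.1(b).

### Step 1. A second ladder

Let $\mathcal K=\mathrm{Fun}(\Delta_{\mathrm{inj}},\mathcal N)$. Define $R\colon\mathcal K\to\mathcal K$ by
$$(RZ)([p])=\lim_{[m]\in\Delta_{\mathrm{inj}}}Z([m]\star[p]).$$
It preserves limits and $\kappa$-filtered colimits. The inclusions $[p]\to[m]\star[p]$ give a natural map $\eta\colon Z\to RZ$.

Let $N[\alpha,\lambda)$ be the semisimplicial set of strictly increasing sequences in $[\alpha,\lambda)$. In this section we use the ladder of levelwise powers
$$E^\lambda_\alpha=G^{N[\alpha,\lambda)}\in\mathcal K .$$
The map $\eta$ on $E^\lambda_\alpha$ is induced by the maps of anima
$$\operatorname*{colim}_{[m]}N[\alpha,\lambda)_{m+1+p}\longrightarrow N[\alpha,\lambda)_p .$$
The fiber over $\beta_0<\dots<\beta_p$ is the realization of $N[\alpha,\beta_0)$. It is empty if $\beta_0=\alpha$. Otherwise it is a filtered union of simplices, hence contractible. So the map is a monomorphism with image $N[\alpha+1,\lambda)_p$.

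Consequently, naturally in $\alpha$,
$$RE^\lambda_\alpha\simeq E^\lambda_{\alpha+1},\quad\text{and $\eta$ is the transition map.}\tag{1}$$
It follows that $\eta\colon Q\to RQ$ is an equivalence for every tail $Q$.

### Step 2. An auxiliary category

For $Z\in\mathcal K$, define an endofunctor of $\mathcal K_{/Z}$ by
$$\Theta_Z(U)=Z\times_{RZ}RU .$$
Let $\mathcal M$ be the category of arrows $U\to Z$ in $\mathcal K$ equipped with a map $s\colon\Theta_Z(U)\to U$ over $Z$. Formally,
$$\mathcal M=\mathrm{Fun}([1],\mathcal K)\times_{\mathrm{Fun}(\Lambda^2_2,\mathcal K)}\mathrm{Fun}([2],\mathcal K),$$
where an arrow $U\to Z$ is sent to the cospan $\Theta_Z(U)\to Z\leftarrow U$. By 2.3, $\mathcal M$ has the form $\mathcal T\otimes\mathcal N$. Write $\mathsf U,\mathsf Z\colon\mathcal M\to\mathcal K$ for the two forgetful functors.

Since $R$ preserves pullbacks, $\Theta$ commutes with base change. So $\mathsf Z$ is a cartesian fibration whose fiber over $Z$ is the category of $\Theta_Z$-algebras. The terminal algebras $tZ=(Z\xrightarrow{\mathrm{id}}Z)$ define a right adjoint $t$ of $\mathsf Z$.

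We claim that, for $E=E^\lambda_0$ and every $a\in\mathcal M$, the map
$$\mathsf Z\colon\mathrm{Map}_{\mathcal M}(tE,a)\longrightarrow\mathrm{Map}_{\mathcal K}(E,\mathsf Za)\tag{2}$$
is an equivalence. Since $\mathsf Z$ is a cartesian fibration, it suffices to show that the terminal $\Theta_E$-algebra is also initial.

Put $F_\alpha=\mathrm{fib}(E\to E_\alpha^\lambda)$. These are subobjects of $E$, with $F_0=0$ and $F_\lambda=E$. By (1),
$$\Theta_E(F_\alpha)=\mathrm{fib}(E\to RE_\alpha^\lambda)=F_{\alpha+1}.$$
By Lemma 2.1(b), $F_\alpha([p])$ is the coproduct of copies of $G$ indexed by $N[0,\lambda)_p\smallsetminus N[\alpha,\lambda)_p$. Hence $F_\alpha=\operatorname{colim}_{\beta<\alpha}F_\beta$ at limit ordinals. So $F_\bullet$ is Adámek's initial algebra chain ([Ad]; see [G] for $\infty$-categories). We recall why its end is initial.

Fix an algebra $(U,s)$. Put $X_\alpha=\mathrm{Map}_{/E}(F_\alpha,U)$, with restriction maps $r$. Define $g_\alpha\colon X_\alpha\to X_{\alpha+1}$ by $\varphi\mapsto s\circ\Theta_E\varphi$. This is coherently natural in $\alpha$, because the $F_\alpha$ are subterminal in $\mathcal K_{/E}$. Let $W_\alpha=\mathrm{Eq}(rg_\alpha,\mathrm{id})$.

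Then $W_0$ is contractible, and $W_\alpha=\lim_{\beta<\alpha}W_\beta$ at limit ordinals. Since $rg_{\alpha+1}\simeq g_\alpha r$, Lemma 5.2, with $b$ and $b'$ identities, gives $W_{\alpha+1}\simeq W_\alpha$. Thus $W_\lambda$ is contractible. It is the anima of algebra maps $E\to U$, so (2) is an equivalence.

### Step 3. The diagram

For a small category $J$, let $\mathcal X_J$ be the category of pairs
$$a\colon J\to\mathcal M,\qquad \sigma\colon\mathrm{pr}_1^*\mathsf Ua\to\mathrm{pr}_2^*\mathsf Za\ \text{ in }\mathrm{Fun}(J\times J,\mathcal K).$$
It is a pullback of the arrow category of $\mathrm{Fun}(J\times J,\mathcal K)$. A functor $u\colon J\to J'$ gives a restriction $u^*\colon\mathcal X_{J'}\to\mathcal X_J$, with left adjoint $u_!$. By 2.3, the functor $J\mapsto\mathcal X_J$, with transitions $u_!$, has the form $\mathcal T_J\otimes\mathcal N$.

Put $J(i)=(I_{/i})^{\mathrm{op}}$. Each $J(i)$ is weakly contractible. We will show that
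$$\mathcal L=\lim_{i\in I}\mathcal X_{J(i)}\in\mathcal V_n$$
is not compact.

Fix $i_0\in I$. Let $\mathrm{tot}\colon\mathcal L\to\mathcal X_*$ be the projection to $\mathcal X_{J(i_0)}$ followed by pushforward along $J(i_0)\to *$.

Define $\tau\colon\mathcal K\to\mathcal X_*$ by $\tau Z=(tZ,\mathrm{id}_Z)$. It preserves limits and $\kappa$-filtered colimits, since these are computed on $\mathsf U$ and $\mathsf Z$. So it has a left adjoint $\tau^L$ that preserves compact objects. The functor
$$\Phi=\tau^L\circ\mathrm{tot}\colon\mathcal L\to\mathcal K$$
therefore preserves colimits and compact objects.

### Step 4. Each $E=E_0^\lambda$ is a retract of a value of $\Phi$

Let $\tau_JE\in\mathcal X_J$ be the restriction of $\tau E$ along $J\to *$. Let $u\colon J\to J'$ be a functor between weakly contractible categories. We claim that the counit $u_!\tau_JE\to\tau_{J'}E$ is an equivalence.

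Fix $(a,\sigma)\in\mathcal X_{J'}$. For $J_1,J_2\in\{J,J'\}$, put
$$X(J_1)=\mathrm{Map}_{\mathrm{Fun}(J_1,\mathcal M)}(tE,a|_{J_1}),\qquad Y(J_1,J_2)=\mathrm{Map}_{\mathrm{Fun}(J_1\times J_2,\mathcal K)}(E,\mathrm{pr}_2^*\mathsf Za|_{J_2}),$$
where the sources are constant diagrams. There are two maps, both compatible with restriction:
$$g\colon X(J_1)\to Y(J_1,J_2),\quad \varphi\mapsto\sigma\circ\mathrm{pr}_1^*\mathsf U\varphi,$$
$$b\colon X(J_2)\to Y(J_1,J_2),\quad \varphi\mapsto\mathrm{pr}_2^*\mathsf Z\varphi .$$
Each $b$ is an equivalence, by (2) and the weak contractibility of $J_1$.

The restriction $\mathrm{Map}(\tau_{J'}E,(a,\sigma))\to\mathrm{Map}(\tau_JE,u^*(a,\sigma))$ is the composite
$$\mathrm{Eq}\big(X(J')\rightrightarrows Y(J',J')\big)\to\mathrm{Eq}\big(X(J')\rightrightarrows Y(J,J')\big)\to\mathrm{Eq}\big(X(J)\rightrightarrows Y(J,J)\big).$$
The first map is an equivalence because $Y(J',J')\to Y(J,J')$ is one. The second is an equivalence by Lemma 5.2, applied to $g\colon X(J)\to Y(J,J')$. This proves the claim.

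Consider the cartesian and cocartesian fibration over $I$ with fibers $\mathcal X_{J(i)}$. By the claim, its cartesian section $i\mapsto\tau_{J(i)}E$ is also cocartesian. So it defines an object $\ell\in\mathcal L$. The claim also gives $\mathrm{tot}\,\ell\simeq\tau E$, so $\Phi\ell\simeq\tau^L\tau E$.

Finally, the map
$$\mathrm{Map}(E,Z)\to\mathrm{Map}(\tau E,\tau Z)=\mathrm{Map}(\tau^L\tau E,Z)$$
has a retraction induced by $\mathsf Z$, natural in $Z$. By the Yoneda lemma, $E$ is a retract of $\Phi\ell$.

### Step 5. All values of $\Phi$ are negligible

Call $(a,\sigma)\in\mathcal X_J$ *trivial* if $\sigma$ is null. By Lemma 2.1(a), the forgetful functor identifies the full subcategory of trivial objects with $\mathrm{Fun}(J,\mathcal M)$. The forgetful functor is conservative and preserves limits and $\kappa$-filtered colimits. So the inclusion of trivial objects preserves them too, and has a left adjoint $P_J$. These inclusions commute with restriction in $J$, so the $P_J$ commute with pushforward.

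Let $\ell=(\ell_i)\in\mathcal L$ and put $x=\mathrm{tot}\,\ell$. The diagrams $y_i=P_{J(i)}\ell_i$ form an object of $\lim_i\mathrm{Fun}(J(i),\mathcal M)$, and $P_*x=\operatorname{colim}y_{i_0}$.

The functor $J(i)\to I^{\mathrm{op}}$ is a left fibration with fiber $\mathrm{Map}(j,i)$ over $j$. The transitions $J(i)\to J(i')$ are left fibrations as well. Left Kan extension along a left fibration is computed by colimits over its fibers. So, for each $j$, the $y_i$ restrict to an object of $\lim_i\mathrm{Fun}(\mathrm{Map}(j,i),\mathcal M)$. Its total vanishes, since $I$ is $\mathcal M$-null.

Thus the left Kan extension of $y_{i_0}$ to $I^{\mathrm{op}}$ is zero, and $P_*x=0$. That is,
$$\mathrm{Map}(x,x')\simeq *\quad\text{for every trivial }x'\in\mathcal X_* .\tag{3}$$

Now let $Q$ be a tail. By Step 1, $\eta_Q$ is invertible. Let $x''\in\mathcal X_*$ be the arrow $Q\to0$, with $s=\eta_Q^{-1}\colon RQ\to Q$ and the unique $\sigma$. It is trivial.

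The identity of $Q$ defines a morphism $\tau Q\to x''$ lying over $Q\to0$. Its compatibility with $s$ is the equation $\eta_Q^{-1}\eta_Q\simeq\mathrm{id}$. The remaining compatibilities are automatic, because they concern maps to $0$.

The fiber $x'$ of this morphism has $\mathsf Ux'=0$, so it is trivial too. Applying (3) to $x'$ and $x''$ shows that
$$\mathrm{Map}(\Phi\ell,Q)=\mathrm{Map}(x,\tau Q)$$
is contractible. So $\Phi\ell$ is negligible.

By Steps 4 and 5 and Lemma 3.1(b), $\mathcal L\notin n\mathrm{Pr}$. ∎

## 6. Shapes without a cone are null

Throughout this section, $I$ is small and weakly contractible, and $n\geq2$.

**Lemma 6.1.** *Let $k$ be a prime field and $\mathcal C\in\mathcal V_{n,k}$. Suppose $I$ is not $\mathcal C$-null. Then there is a morphism $e\colon j\to j$ in $I$ such that, for every $i$:*

(a) *$S_i=\mathrm{Map}(j,i)$ is nonempty;*

(b) *the map $r_e\colon S_i\to S_i$, $u\mapsto ue$, is zero on $\widetilde H_*(S_i;k)$;*

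(c) *the map induced by $r_e$ on $\pi_1$ has abelian image, at every base point.*

*Proof.* Choose $j$ and an object $(x_i)\in\lim_i\mathrm{Fun}(S_i,\mathcal C)$ with total $x\ne0$.

*Reduction to a $k$-linear category.* The functor $i\mapsto\operatorname{colim}x_i$ inverts all morphisms of $I$, so it is constant with value $x$. Take colimits of the unit maps $x_i\to\mathrm{const}_x$. This gives a section of $S_\bullet\otimes x\to x$ in $\mathrm{Fun}(I,\mathcal C)$.

Now apply the $\mathcal V_{n-1,k}$-valued Hom into $x$, and put $H=\mathrm{End}(x)$ and $h=\mathrm{id}_x$. We obtain the case $m=n-1$ of the following statement.

> $(*_m)$ There are $H\in\mathcal V_{m,k}$, a nonzero compact object $h\in H$, and a retraction $\gamma_\bullet$ of the diagonal $H\to H^{S_\bullet}$ in $\mathrm{Fun}(I^{\mathrm{op}},\mathcal V_{m,k})$.

The functor $(H,h)\mapsto\mathrm{End}(h)\in\mathcal V_{m-1,k}$ preserves small limits, by (F2) and [HA, 4.8.5.11]. Also, $\mathrm{id}_h$ is not null when $h\ne0$. So $(*_m)$ implies $(*_{m-1})$ for $m\ge2$. Hence $(*_1)$ holds.

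Now $H$ is a $k$-linear stable category, and $H^{S_i}=\mathrm{Fun}(S_i,H)$. Define
$$\delta_i\colon\mathrm{Fun}(S_i,\mathrm{Mod}_k)\to H,\qquad z\mapsto\gamma_i(z\otimes h).$$
These are $k$-linear colimit-preserving functors. They form a cocone on the $I^{\mathrm{op}}$-diagram of pullback functors, and they compatibly send the constant local systems $k$ to $h$. Since $h\neq0$, this proves (a).

For a component $C$ of $S_j$, let $k_C$ be the constant local system on $C$, extended by zero. Then $h=\bigoplus_C\delta_j(k_C)$. Choose $C$ with $\delta_j(k_C)\ne0$, and choose $e\in C$.

*Proof of (b).* Taking endomorphisms of the constant local systems gives a cocone of $k$-algebra maps $\psi_i\colon k^{S_i}\to\mathrm{End}(h)$. The element $\psi_j(1_C)$ is the projector onto $\delta_j(k_C)$, so it is nonzero.

Let $a\in\widetilde H_d(\mathrm{Map}(j,i);k)$. For every functor $Y\colon I^{\mathrm{op}}\to\mathrm{Mod}_k$, it induces an operator $a^*\colon\pi_{-d}Y(i)\to\pi_0Y(j)$. This operator is natural in $Y$, and it is zero when $Y$ is constant. Hence $\psi_j(a^*c)=0$ for all $c\in H^d(S_i;k)$.

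The class $a^*c\in H^0(S_j;k)$ takes the value $\pm\langle c,(r_e)_*a\rangle$ on $C$. Multiplying by $1_C$ gives
$$\langle c,(r_e)_*a\rangle\,\psi_j(1_C)=0 .$$
So the pairing vanishes for all $c$, and $(r_e)_*a=0$.

*Proof of (c).* Fix $u\in S_i$ and put $\Gamma=\pi_1(S_i,ue)$. Composition $S_i\times S_j\to S_i$ gives commuting homomorphisms from $\pi_1(S_i,u)$ and $\pi_1(S_j,e)$ to $\Gamma$. Let $K'$ and $K$ be their respective images. It suffices to show $K'\subset K$, for then $K'$ is abelian.

Let $z$ be the local system $k[\Gamma/K]$ on the component of $ue$, extended by zero. The basis vector of the coset $K$ and its coefficient functional are both $K$-invariant. They therefore give maps $k_C\to u^*z\to k_C$ whose composite is the identity.

A loop $g\in\pi_1(S_i,u)$ acts on $u^*z$. The functor $\delta_j$ sends this automorphism to the identity, because the cocone identifies the family $u\mapsto\delta_ju^*$ with the constant family $\delta_i$.

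Suppose the image of $g$ in $\Gamma$ is not in $K$. Then $g$ moves the coset $K$, so the composite
$$k_C\to u^*z\xrightarrow{g}u^*z\to k_C$$
of maps of ordinary local systems is zero. Applying $\delta_j$ shows that the identity of $\delta_j(k_C)$ is zero, a contradiction. ∎

**Proposition 6.2.** *If $I$ has no cone on its identity, there is a prime field $k$ such that $I$ is $\mathcal C$-null for every $\mathcal C\in\mathcal V_{n,k}$.*

*Proof.* Otherwise Lemma 6.1 gives a morphism $e_k\colon j_k\to j_k$ for every prime field $k$. Put $(j,e)=(j_{\mathbb Q},e_{\mathbb Q})$. By (b) in degree $0$, we have $ue\simeq ve$ for all parallel maps $u,v\colon j\to i$. In particular $e^2\simeq e$.

For each $k$, part (a) gives maps $u\colon j\to j_k$ and $v\colon j_k\to j$. Then $e\simeq ve_kue$. So $r_e$ factors through $r_{e_k}$, and it is zero on reduced $k$-homology.

Consider the telescope
$$\operatorname{colim}\big(\mathrm{Map}(j,i)\xrightarrow{r_e}\mathrm{Map}(j,i)\xrightarrow{r_e}\cdots\big).$$
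It is nonempty and acyclic over every prime field, hence over $\mathbb Z$. By (c), its fundamental group is abelian. So it is contractible.

By Quillen's Theorem A [HTT, 4.1.3.1], the tower $\cdots\xrightarrow{e}j\xrightarrow{e}j$ is therefore a coinitial functor $\omega^{\mathrm{op}}\to I$. Hence
$$\lim_{i\in I}\mathrm{Map}(j,i)\simeq\lim\big(\cdots\xrightarrow{e\circ-}\mathrm{Map}(j,j)\xrightarrow{e\circ-}\mathrm{Map}(j,j)\big).$$
The right side is nonempty because $e^2\simeq e$. A point of the left side is a cone on the identity, a contradiction. ∎

## 7. Proof of Theorem A

For $b\in|I|$, let $I_b$ be the fiber of $I\to|I|$. Then $I=\operatorname{colim}_{b\in|I|}I_b$. Applying $|-|$ to this formula shows that every $I_b$ is weakly contractible.

The category $n\mathrm{Pr}$ has limits indexed by small anima. This is a case of Stefanich's theorem recalled in §1, since all transition morphisms are invertible.

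**(3)⇒(1).** Let $X\colon I\to n\mathrm{Pr}$. In $\mathcal V_n$ we have $\lim_IX=\lim_{b\in|I|}\lim_{I_b}X$. A cone on the identity of $I_b$ with vertex $j$ gives a map $X(j)\to\lim_{I_b}X$, which is a retraction of the projection to $X(j)$. So each $\lim_{I_b}X$ is compact. Hence $\lim_IX$ is compact.

**(1)⇒(2).** The forgetful functor from modules creates limits.

**(2)⇒(3).** Suppose some $I_b$ has no cone on its identity. Choose $k$ for $I_b$ by Proposition 6.2, and put $\mathcal N=\mathcal V_{n-1,k}$. Every $\mathcal T\otimes\mathcal N$ lies in $\mathcal V_{n,k}$, so Proposition 5.1 applies. After restricting scalars, it gives a diagram $X\colon I_b\to n\mathrm{Pr}_{\mathrm{st}}$ whose limit in $\mathcal V_n$ is not compact.

Let $\iota_*X$ be its right Kan extension along $\iota\colon I_b\to I$, formed in $\mathcal V_{n,\mathbb S}$. The functor $\iota$ is a base change of $\{b\}\to|I|$, so it is a right fibration with small fibers. Each $(\iota_*X)(i)$ is thus a limit of values of $X$ over a small anima, and so lies in $n\mathrm{Pr}_{\mathrm{st}}$.

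But $\lim_I\iota_*X=\lim_{I_b}X$ is not compact. Hence the $I$-indexed diagram $\iota_*X$ has no limit in $n\mathrm{Pr}_{\mathrm{st}}$. ∎
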